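# Exact morphological diagram of diffusion driven needle growth in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study antenna aggregation with $N$ growth directions and arbitrary noise reduction, in the needle limit where only the tip of each arm is adhesive. We prove that the rescaled cluster converges almost surely, with growth dimension $3/2$ and an explicit amplitude. For $N=3,4,5$ the limit is the regular star. For $N=6$ all arms survive, but they alternate between two lengths whose ratio is random and has no atoms. For $N\ge7$ some arms are lost. The effective number of arms never exceeds six, and this constant is optimal. Noise reduction does not move these boundaries. Side branching is not treated.

## 1. Introduction

Patterns formed by diffusion usually have only a few main arms, even when the growth rule offers many equivalent directions. The standard model of such patterns is diffusion limited aggregation (DLA) [1]. How many arms can coexist? Can this number be raised by suppressing the noise?

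Menshutin and Shchur [2] simulated DLA with $N_{fp}$ antenna directions and noise reduction level $N_{nr}$. They proposed that the cluster is an $N_{fp}$-fold crystal of dimension $3/2$ when $N_{fp}\le5$, and also when $N_{fp}\ge6$ and $N_{nr}$ is large enough.

This diagram has not been proved. For branching DLA the best rigorous bound on the growth exponent remains Kesten's [3,4]; see [5] for a recent account. For deterministic growth of straight needles, the linear stability of the symmetric star is known to change at six arms [6–8]. Linear stability does not tell us where a random cluster ends up, what happens in the marginal case, or whether an asymmetric star can support many arms.

In this paper we answer these questions for the needle limit of the antenna model, for all $N_{fp}\ge3$ and all $N_{nr}$. This limit idealizes the crystal phase: simulations suggest that square lattice DLA, rescaled by its diameter, tends to a star of segments [9]. Our theorem does not determine the dimension of DLA with side branches.

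Section 2 defines the model. Section 3 gives exact bounds on the screening between arms, and Section 4 estimates hitting probabilities. Section 5 shows that the shape converges and avoids unstable limits. The main theorem is in Section 6, and Section 7 compares it with earlier work.

## 2. Needle algorithm with anisotropy and noise reduction

Write $N=N_{fp}\ge3$ and $M=N_{nr}+1\ge1$. The cluster is a star of $N$ segments issuing from the origin at equal angles. Their lengths are $L_1,\dots,L_N$, and $R=\max L_i$.

1. Start from any integer lengths $L_i\ge2$. Give each arm a counter, set to zero.
2. Release a Brownian particle from infinity and absorb it where it first hits the star.
3. If it hits the last unit segment of arm $i$, increase counter $i$ by one.
4. If that counter reaches $M$, reset it and increase $L_i$ by one. Return to step 2.

Time $n$ is the number of absorbed particles. It plays the role of mass, and the growth dimension $D$ is defined by $n\asymp R^D$. We shall show that the limits
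$$x_i^*=\lim_{n\to\infty}\frac{L_i(n)^3}{(\gamma n)^2},\qquad \gamma=\frac3{\pi M},\tag{1}$$
exist and sum to one. Arm $i$ is a *main arm* if $x_i^*>0$, and is *lost* otherwise. The *effective number of arms* is
$$\nu=1\Big/\sum_i (x_i^*)^2 .$$
It equals $k$ when there are $k$ main arms of equal length.

Constants $c,C$ may depend on $N$, $M$ and the seed, and may change from line to line.

## 3. Capacity of a star and effect of screening

Consider any star with at least two arms. Let $2\pi\sigma_j$ be the angle between arms $j$ and $j+1$. The exterior Schwarz–Christoffel map is
$$\Phi(w)=\mathrm{cap}\cdot w\prod_j(1-e^{i\theta_j}/w)^{2\sigma_j},\qquad |w|>1,$$
where $\mathrm{cap}$ is the logarithmic capacity. Every cyclically ordered choice of the $\theta_j$ gives a star with these angles. A common shift of the $\theta_j$ rotates it. On the unit circle,
$$\log|\Phi(e^{i\beta})|=\log\mathrm{cap}+\varphi(\beta),\qquad \varphi(\beta)=\sum_j2\sigma_j\log\Big|2\sin\frac{\beta-\theta_j}2\Big|.\tag{2}$$
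On $(\theta_{i-1},\theta_i)$ the function $\varphi$ is strictly concave. Its maximum point $\beta_i$ corresponds to tip $i$. Put
$$\frac1{q_i}=-2\varphi''(\beta_i)=\sum_j\frac{\sigma_j}{\sin^2\frac{\beta_i-\theta_j}2},\qquad P_{ij}=\frac{q_i\sigma_j}{\sin^2\frac{\beta_i-\theta_j}2}.\tag{3}$$
For an infinitesimal variation at fixed angles, write $v_i=\delta\log L_i$ and $t_j=\delta\theta_j$. Let $\mathrm{Var}_q$ and $\mathrm{Var}_\sigma$ denote variances with weights $q$ and $\sigma$.

**Lemma 1.** *We have $\sum q_i=1$, and $P$ is doubly stochastic. Moreover,*
$$\delta\log\mathrm{cap}=\sum q_iv_i,\qquad \mathrm{Var}_q\,v=\mathrm{Var}_\sigma\,t,\qquad\delta\beta=Pt,\tag{4}$$
$$\delta q_i=q_i\sum_{j\ne i}\frac{q_j(v_i-v_j)}{\sin^2\frac{\beta_i-\beta_j}2},\tag{5}$$
$$Q(v):=\sum_iv_i\,\delta q_i=\sum_{i<j}\frac{q_iq_j(v_i-v_j)^2}{\sin^2\frac{\beta_i-\beta_j}2}=\frac{|t|^2-|Pt|^2}2.\tag{6}$$

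*Proof.* The function $S=-1/\varphi'$ is meromorphic and periodic, and tends to $\mp i$ as $\operatorname{Im}\beta\to\pm\infty$. Its poles and these limits give
$$S(\beta)=\sum_iq_i\cot\frac{\beta-\beta_i}2,\qquad\sum q_i=1.$$
Set $c_{ij}=\cot\frac{\beta_i-\theta_j}2$. Since $S(\theta_j)=0$ and $S'(\theta_j)=-1/(2\sigma_j)$, we have $\sum_iq_ic_{ij}=0$ and $\sum_iP_{ij}=1$. The rows of $P$ sum to one by (3). The subtraction formula for the cotangent then gives $\sum_iq_ic_{ij}c_{il}=\delta_{jl}/\sigma_j-1$.

The variation of (2) at fixed $\beta$ is
$$g(\beta)=\delta\log\mathrm{cap}-\sum_j\sigma_jt_j\cot\frac{\beta-\theta_j}2,$$
and $v_i=g(\beta_i)$. The first two identities in (4) follow. Varying $\varphi'(\beta_i)=0$ gives $\delta\beta_i=2q_ig'(\beta_i)=(Pt)_i$.

Next, $\delta S=g'S^2$. Comparing poles shows that
$$h:=(g-v_i)S=\sum_{j\ne i}q_j(v_j-v_i)\cot\frac{\beta-\beta_j}2+\text{const}.$$
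Take the residue of $\delta S=h'S-hS'$ at $\beta_i$. This gives $2\delta q_i=4q_ih'(\beta_i)$, which is (5).

Finally, $g\,\delta S=gg'S^2$ vanishes as $|\operatorname{Im}\beta|\to\infty$, so its residues over one period sum to zero. They equal $2v_i\delta q_i+(\delta\beta_i)^2$ at $\beta_i$ and $-t_j^2$ at $\theta_j$. This proves (6). ∎

By (4) and the inverse function theorem, all these quantities are analytic in the lengths. If some lengths tend to zero, the adjacent $\theta_j$ merge. Any subsequential limit of $\Phi$ is then the map of the reduced star. Hence $\beta_i$ and $q_i$ for the remaining arms tend to their values for that star.

Define the *screening eigenvalue*
$$\Lambda=\max_{v\ \mathrm{nonconstant}}Q(v)/\mathrm{Var}_q\,v .$$

**Proposition 2.**

(a) *For every star, $\Lambda\le1/(2\min\sigma_j)$.*

(b) *For every star and every integer $m\ge1$, $\Lambda\ge2m\,(1-m\sum q_i^2)$.*

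(c) *For $N\ge3$ arms at equal angles with $q_i$ proportional to $L_i^3$, $\Lambda\ge(N-1/N)/2$.*

*Proof.* (a) Shift $t$ so that $\sum\sigma_jt_j=0$. Then $2Q\le|t|^2\le\mathrm{Var}_\sigma t/\min\sigma_j$.

(b) Use the test vectors $v_i=\cos m\beta_i$ and $v_i=\sin m\beta_i$. Their variances add up to at most one. Their values of $Q$ add up to $2\sum_{i\ne j}q_iq_jK(\beta_i-\beta_j)$, where
$$K(\beta)=\frac{\sin^2(m\beta/2)}{\sin^2(\beta/2)}=\sum_{|l|<m}(m-|l|)e^{il\beta}$$
is the Fejér kernel. Its Fourier coefficients are nonnegative, so the double sum including $i=j$ is at least $m$. The diagonal contributes $m^2\sum q_i^2$.

(c) Let $T(\beta)=\prod_j2\sin\frac{\beta-\theta_j}2$ and $T_i=T(\beta_i)$. Then
$$L_i=\mathrm{cap}\,|T_i|^{2/N},\qquad T''(\beta_i)=-NT_i/(4q_i).\tag{7}$$
The frequencies of $T$ are $N/2,N/2-1,\dots$. Perturb $T$ in its lowest frequency, keeping the capacity fixed. The leading coefficient is unchanged, so $\sum t_j=0$. Also $\sum q_iv_i=0$. Therefore
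$$v_i=\frac{2\,\delta T(\beta_i)}{NT_i},\qquad\delta\beta_i=\frac{4q_i\,\delta T'(\beta_i)}{NT_i},\qquad2Q=N\sum q_iv_i^2-|\delta\beta|^2.$$
For even $N$, the choice $\delta T=1$ gives $\Lambda\ge N/2$. For odd $N$, add the results for $\delta T=\cos(\beta/2)$ and $\delta T=\sin(\beta/2)$:
$$2\Lambda\ge N-\frac{\sum q_i^2T_i^{-2}}{\sum q_iT_i^{-2}}.$$
The fraction is an average of the $q_i$ with weights proportional to $q_i^{1-N/3}$. These weights are nonincreasing in $q_i$. By Chebyshev's sum inequality the average is at most $1/N$. ∎

From now on the angles are equal unless arms have been removed. Put
$$F_i=\sqrt{q_i},\qquad A_{ij}=\partial q_i/\partial\log L_j .$$
The matrix $A$ is symmetric, with zero row sums and negative off-diagonal entries. Applying (a) to a coordinate vector gives
$$|A_{ij}|\le\tfrac N2\min(q_i,q_j).\tag{8}$$

## 4. Hitting probabilities

We need estimates that remain uniform when the arms have very different lengths.

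**Lemma 3.** *The last unit segment of arm $i$ is hit with probability $\frac2\pi F_iL_i^{-1/2}e^{O(1/L_i)}$. The outer half of the arm is hit with probability comparable to $F_i$.*

*Proof.* Let $\psi(s)=\varphi(\beta_i+F_is)-\varphi(\beta_i)$. Then $\psi(0)=\psi'(0)=0$ and $\psi''(0)=-1/2$. By (3), each $\theta_j$ is at distance at least $2F_i/\sqrt N$ from $\beta_i$. The third and fourth derivatives of $\psi$ are therefore uniformly bounded on $|s|\le1/\sqrt N$.

For small $\varepsilon$, the roots of $\psi=-\varepsilon$ are $\pm2\sqrt\varepsilon+a\varepsilon+O(\varepsilon^{3/2})$, with the same $a$ for both signs. Their distance is $4\sqrt\varepsilon\,e^{O(\varepsilon)}$. Concavity extends this estimate to all $\varepsilon\le\log2$. Harmonic measure is $d\beta/2\pi$, so it remains to take $\varepsilon=-\log(1-1/L_i)$ and $\varepsilon=\log2$. ∎

A *sector* is an open angle of size $2\pi\sigma\le2\pi$, bounded by rays of the model and containing a nonempty set $I$ of arms.

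**Lemma 4.** *The longest arm $j\in I$ satisfies $F_j\ge c(L_j/R)^{1/(2\sigma)}$. If both bounding arms have length at least $\delta R$, then every $j\in I$ satisfies $F_j\le C_\delta(L_j/R)^{1/(2\sigma)}$.*

*Proof.* By separation of variables, a particle passes inside the sector from radius $4R$ to the middle third of the arc of radius $2L_j$ with probability at least $c(L_j/R)^{1/(2\sigma)}$. It meets no arm on the way. From there it hits the outer half of arm $j$ with probability at least $c$. Lemma 3 gives the lower bound.

For the upper bound, the Green function with pole at infinity is bounded on $|w|\le2R$, because $\mathrm{cap}\ge R/4$. By the maximum principle it is at most $C_\delta(|w|/R)^{1/(2\sigma)}$ in the sector. Extend it by zero outside the sector. The extension is subharmonic, and its Riesz measure on arm $j$ is harmonic measure. The mass of that arm is at most a constant times the maximum of the extension on $|w|\le2L_j$. ∎

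## 5. Results

Let $Y_i=L_i+(\text{counter }i)/M$, and put
$$Z_i=Y_i^{3/2}/\gamma,\qquad z(n)=Z(n)/n.$$
To a positive vector $z$ we associate the star with lengths $z_i^{2/3}$. Define
$$f(z)=F(z)-z,\qquad u_i=F_i/z_i,\qquad V(z)=\tfrac32\log\mathrm{cap}-\tfrac12|z|^2.$$
Lemma 1 and (8) give
$$\partial_iV=(1+u_i)f_i,\qquad \partial_jF_i=\frac{A_{ij}}{3F_iz_j},\qquad|\partial_jF_i|\le Cu_j.\tag{9}$$

Let $E_n$ denote expectation given the history up to time $n$. The increment $\Delta Z=Z(n+1)-Z(n)$ has at most one nonzero coordinate. If this is coordinate $i$, its size is $\frac\pi2L_i^{1/2}e^{O(1/L_i)}$. Use Lemma 3, and replace $L$ by $Y$ with the help of (8). We obtain
$$E_n\Delta Z_i=F_i\,e^{O(1/\min L)}=F_i+b_i,\qquad|b_i|\le C\sum_j\frac{\min(F_i,F_j)}{L_j},\qquad E_n(\Delta Z_i)^2\asymp F_iZ_i^{1/3},\tag{10}$$
where $F=F(z(n))$. With the martingale differences $\xi=\Delta Z-E_n\Delta Z$, the dynamics is
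$$z(n+1)-z(n)=\frac{f(z(n))+b(n)+\xi(n)}{n+1}.\tag{11}$$

We shall use the conditional Borel–Cantelli lemma in the following form. A sum of bounded nonnegative adapted variables is asymptotic to the sum of their conditional means whenever the latter diverges.

**Lemma 5.** *There are $c_0,C_0>0$ such that almost surely $z(n)$ eventually stays in the convex set*
$$\mathcal K=\Big\{z>0:\ |z|<C_0,\ \ \sum_{j\in I}z_j>c_0\text{ for every sector wider than }120^\circ\Big\}.$$
*On $\mathcal K$, the $u_i$ are bounded, $F$ and $\nabla V$ are Lipschitz, and $|b(n)|\le Cn^{-2/3}$.*

*Proof.* By (10), $E|Z(n)|\le Cn$, and hence $E|\Delta Z|^2\le Cn^{1/3}$. Thus $\sum n^{-3/4}\xi(n)$ converges almost surely. Kronecker's lemma gives $|Z(n)|\le Cn$ eventually.

Take a sector with $\sigma>1/3$. Put $\kappa=1/(3\sigma)\in[1/3,1)$ and $\Xi=\sum_IZ_j$. By Lemma 4, eventually $E_n\Delta\Xi\ge c(\Xi/n)^\kappa$. Also $\Delta\Xi\le C\Xi^{1/3}$. The increments of $\Xi^{1-\kappa}$ are therefore bounded, with conditional means at least $cn^{-\kappa}$. It follows that $\Xi\ge cn$ eventually.

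For $z\in\mathcal K$, the arms with $z_j>c_0/N$ leave no gap wider than $120^\circ$. Lemma 4 then gives $F_j\le Cz_j$ for every $j$. The remaining claims follow from (9), (10) and $\partial_iV=F_i^2/z_i-z_i$. ∎

The next proof follows the Łojasiewicz method for stochastic approximation [10].

**Lemma 6.** *Almost surely $\sum_n|f(z(n))|/n<\infty$, and $z(n)$ converges to a point $z^*$ with $F(z^*)=z^*$.*

*Proof.* By Taylor's formula, (9) and (11), eventually
$$V(z(n+1))-V(z(n))\ge\frac{|f(z(n))|^2}{n+1}+e_n,$$
where $e_n=\nabla V\cdot(b+\xi)/(n+1)-C(1+|\Delta Z|^2)/n^2$. The moment bound in Lemma 5 shows that $\sum n^{1/4}e_n$ converges. Hence the tails of $\sum e_n$ are $O(n^{-1/4})$. Since $V$ is bounded on $\mathcal K$, $V(z(n))$ has a limit $V_\infty$, and
$$a_n:=n^{-1/4}+\sum_{k\ge n}\frac{|f(z(k))|^2}{k+1}\le V_\infty-V(z(n))+O(n^{-1/4}).$$

We use the following form of the Łojasiewicz inequality [11]. Let $V$ be a globally subanalytic $C^1$ function on a bounded open set, and let $V_\infty$ be real. Then for some $\alpha\in[1/2,1)$ we have $|V-V_\infty|^\alpha\le C|\nabla V|$ wherever $|V-V_\infty|$ is small. This applies on $\mathcal K$, since by (7) the capacity is semialgebraic in $z$, and it is bounded away from zero and infinity there.

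With constants depending on the realization, we get
$$a_n^\alpha\le C(|f|+n^{-1/8}),\qquad a_n-a_{n+1}\ge c(|f|+n^{-1/8})^2/n.$$
Thus $a_n^{1-\alpha}-a_{n+1}^{1-\alpha}\ge c|f(z(n))|/n$, which proves summability. By (11), $z(n)$ converges, and $f$ vanishes at the limit. ∎

This proves (1), with $x_i^*=(z_i^*)^2$ and $\sum x_i^*=1$. The main arms form the *limit star*. For this star $q_i=x_i^*$, and by Lemma 5 no gap exceeds $120^\circ$.

We next linearize at $z^*$. Call a gap of the limit star *critical* if its angle is exactly $120^\circ$ and it contains a nonempty set $I$ of lost arms. This can happen only when $3$ divides $N$. For such a gap, write $z_I=r\zeta$ with $|\zeta|=1$.

**Lemma 7.** *Almost surely $\zeta(n)$ has a limit $\zeta^*$ in each critical gap. As $z\to z^*$, with $\zeta\to\zeta^*$ in these gaps, $Df(z)$ tends to a symmetric matrix $J$. If $\Lambda$ is the screening eigenvalue of the limit star, then $J$ has the eigenvalue $\Lambda/3-1$, with an eigenvector supported on the main arms.*

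*Proof.* By (9), the block of $DF$ on the main arms tends to $A_{ij}/(3z_i^*z_j^*)$. Its largest eigenvalue is $\Lambda/3$. The following entries of $DF$ tend to zero:

- entries linking a main arm and a lost arm $j$, which are $O(z_j)$ by (8);
- entries linking lost arms in different gaps, since there $|A_{ij}|\le Cq_iq_j$ by (5);
- entries within a gap narrower than $120^\circ$, since there $u_j\to0$ by Lemma 4.

It remains to treat the block of a critical gap.

*Step 1: the limiting field.* Let $z\to z^*$, and let $\zeta$ tend to any $\zeta^\circ$. The $N/3$ points $\theta_j$ belonging to the gap merge. Near them, (2) reads
$$|\Phi|^{3/2}=(c_*+o(1))\prod|\beta-\theta_j|^{3/N},$$
where the product runs over these points. It is homogeneous of degree one, so their spread is comparable to $r$.

Center the points and rescale them by $1/r$. Any subsequential limit defines the Schwarz–Christoffel map onto a half-plane with radial slits of lengths $\zeta_j^\circ$, asymptotic to $c_*\beta$ at infinity. That map is unique up to translation, so the rescaled points converge. For $\zeta^\circ_j>0$, the rescaled $\beta_j$ converges too, and $q_j/r^2$ has a positive limit.

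An arm $k$ with $\zeta_k^\circ=0$ lies in a subsector with $\sigma'<1/3$, bounded by arms with $z_j\ge cr$. Applying the maximum principle of Lemma 4 twice gives $F_k\le Cr(z_k/r)^{1/(3\sigma')}$. Thus $u_k\to0$. By (8) and (9), row $k$ and column $k$ of the block tend to zero.

Finally, the column sums of $P$ for the limit star give
$$\sum_{i\notin I}\frac{q_i}{\sin^2\frac{\beta_i-\beta_k}2}\longrightarrow3,\qquad k\in I.\tag{12}$$
By (5), the whole block converges. Also $F_I/r$ has a limit $G(\zeta^\circ)$. Extend $G$ homogeneously with degree one. It is Lipschitz, and $G_k\le C\zeta_k$.

*Step 2: its flow.* Put $H=|G|^2$, $y_k=\zeta_k^2$ and $\hat u_k=G_k/\zeta_k$. By (5) and (12), $\sum_{j\in I}A_{jk}=(3+o(1))q_k$. Hence $\partial H/\partial y_k=\hat u_k^2$. Along the flow $\dot\zeta=G-(\zeta\cdot G)\zeta$ on the unit sphere,
$$\dot H=\sum_{j,k}y_jy_k(\hat u_j^2-\hat u_k^2)(\hat u_j-\hat u_k)\ge0.$$
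Equality holds only at equilibria, where $\hat u$ is constant on the support of $\zeta$.

On each face, $H$ is homogeneous of degree one in $y$, and its mixed second derivatives $H_{jk}$ are negative by (5). Its Hessian in the direction $(y_kv_k)$ is therefore $\sum_{j<k}|H_{jk}|y_jy_k(v_j-v_k)^2$. So $H$ is strictly convex on each open face of the simplex $\sum y_k=1$. Each such face contains at most one equilibrium.

*Step 3: convergence.* By Lemma 4, $\log\sum_IZ_j$ has bounded increments with conditional means at least $c/n$. Thus $nr\ge n^c$ eventually. By (10), $|b_I|\le Cr(nr)^{-2/3}$. The increments of $\zeta(n)$ therefore have conditional mean $(G-(\zeta\cdot G)\zeta+o(1))/n$. Their conditional variances are $O(n^{-1}(nr)^{-2/3})$, so the martingale part converges.

A bounded recursion of this form converges to an equilibrium whenever the vector field is Lipschitz, has a strict Lyapunov function, and has finitely many equilibria [12, Proposition 4.1 and Corollary 6.6]. At the limit $\zeta^*$ the $\hat u_j$ agree on the support. The limit of the block $A_{jk}/(3u_jz_jz_k)$ is thus symmetric. ∎

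Avoidance of unstable equilibria is a classical theme in stochastic approximation [13]. Here the jumps grow with time and the equilibrium may lie on the boundary, so we give a direct proof.

**Lemma 8.** *Almost surely the limit star satisfies $\Lambda\le3$.*

*Proof.* Fix limiting data $(z^*,\zeta^*)$ as in Lemma 7, with $\Lambda>3$. Choose $\rho\in(0,\Lambda/3-1)$ outside the spectrum of $J$. Let $\Pi$ be the orthogonal projection onto the eigenspaces with eigenvalues above $\rho$, and set
$$W(y)=|\Pi y|^2-a|y-\Pi y|^2.$$
The matrix $E_n\Delta Z\,\Delta Z^{\mathsf T}$ is diagonal. Near $z^*$ its entries are $O(n^{1/3})$, and those of the main arms are at least $cn^{1/3}$. We can therefore fix $a>0$ so small that $E_nW(\xi)\ge cn^{1/3}$ for large $n$.

Let $B$ be the convex set of positive $z$ with $|z-z^*|<\delta$ and with $|\zeta-\zeta^*|<\delta$ in each critical gap. The bilinear form of $W$ satisfies $W(y,(J-\rho)y)\ge c|y|^2$. Hence, for small $\delta$ and $z,z'\in B$,
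$$W\big(z-z',f(z)-f(z')\big)\ge\rho W(z-z')+c|z-z'|^2.$$

Start two independent copies of the process from the same state in $B$ at a large time $n_0$. Let $y_n$ be their difference, and $W_n=W(y_n)$. While both are in $B$, the increments of $y_n$ are $O(n^{-2/3})$, with conditional second moments $O(n^{-5/3})$. From (11) and $|b|\le Cn^{-2/3}$ we get
$$E_nW_{n+1}\ge\Big(1+\frac{2\rho}{n+1}\Big)W_n+\frac cn\big(|y_n|^2+n^{-2/3}\big),$$
$$\mathrm{Var}_nW_{n+1}\le Cn^{-5/3}\big(|y_n|^2+n^{-2/3}\big).$$
Put
$$g_n=n_0^{2/3}\prod_{k=n_0}^{n-1}\Big(1+\frac{2\rho}{k+1}\Big)^{-1},\qquad X_n=g_nW_n,\qquad d_n=\frac{c\,g_{n+1}}n\big(|y_n|^2+n^{-2/3}\big).$$
The increment of $X_n$ has conditional mean at least $d_n$ and conditional variance at most $Cd_n$. It differs from its mean by at most $C$. For a small $\eta>0$, independent of $n_0$, the process
$$\exp\Big(-\eta X_n+\frac\eta2\sum_{k=n_0}^{n-1}d_k\Big),$$
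stopped when either copy leaves $B$, is therefore a supermartingale starting at one.

If both copies stay in $B$ forever, then $X_n\to0$. The terms with $n_0\le k\le2n_0$ give $\sum d_k\ge c_1>0$. By Fatou's lemma, the probability that one copy stays forever is at most $e^{-\eta c_1/4}<1$, uniformly over the starting state and large $n_0$.

Lévy's zero–one law now shows that $z(n)$ has probability zero of eventually staying in $B$. By the Lindelöf property, countably many such neighborhoods cover all limiting data with $\Lambda>3$. ∎

## 6. Morphological diagram and phase transition

**Theorem.** *Let $N\ge3$ and $M\ge1$, and take any seed. Almost surely the limits (1) exist, and*
$$\sum_iL_i(n)^3\sim\Big(\frac{3n}{\pi M}\Big)^2,\qquad\nu\le6.$$
*In particular $D=3/2$. Neighboring main arms are at most $120^\circ$ apart. Furthermore, almost surely:*

(a) *If $N\le5$, the limit is the regular star, $x_i^*=1/N$.*

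(b) *If $N=6$, then $x^*=\frac13(s,1-s,s,1-s,s,1-s)$ with $0<s<1$. The law of $s$ has no atoms and charges every open subinterval of $(0,1)$.*

(c) *If $N\ge7$, at least one arm is lost.*

Thus the limit has full $N$-fold symmetry with probability one for $N\le5$, and with probability zero for $N\ge6$, at every level of noise reduction. In case (b), $\nu=3/(s^2+(1-s)^2)$, so the constant $6$ cannot be lowered.

*Proof.* Convergence, the amplitude and the bound on the gaps were proved in Lemmas 5 and 6. Lemma 8 and Proposition 2(b), with $m=3$, give
$$3\ge\Lambda\ge6(1-3/\nu).$$
Hence $\nu\le6$. If $N\ge7$ and no arm were lost, Proposition 2(c) would give $\Lambda\ge24/7>3$. This proves (c).

Now regard $V$ as a function of $x_i=z_i^2$, so that $\partial V/\partial x_i=(u_i^2-1)/2$. Normalize $\sum t_j=0$. By Lemma 1, the second derivative of $V$ in the direction $(3x_iv_i)$ is $3/2$ times
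$$Q(v)-3\sum q_iv_i^2=\Big(\frac N2-3\Big)\mathrm{Var}_q\,v-3\Big(\sum q_iv_i\Big)^2-\frac12|\delta\beta|^2.\tag{13}$$
For $N\le5$ this is negative definite, so the regular star is the only interior critical point. No arm can be lost, because this would leave a gap wider than $120^\circ$. This proves (a).

For the rest of the proof, let $N=6$.

*The stationary shapes.* Put $U=\mathrm{cap}^3\,T$. This is a trigonometric polynomial of degree three, and by (7),
$$x_i=|U(\beta_i)|,\qquad u_i^2=\frac3{2|U''(\beta_i)|}.\tag{14}$$
Adding a constant to $U$ moves $x$ along $e=((-1)^i)_i$ and changes neither the capacity nor $u$. So $V$ and $u$ are constant in direction $e$. In particular,
$$\sum(-1)^iu_i^2=0.\tag{15}$$

By (13), $V$ is concave. If (13) vanishes, then $\delta\,\mathrm{cap}=0$ and $\delta\beta=0$. In that case $\delta U$ has degree at most two and its derivative vanishes at six points, so $\delta U$ is constant. The kernel of the Hessian is thus spanned by $e$. The maximizers of $V$ on the closed orthant form exactly the segment in (b), with $0\le s\le1$.

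*The limit lies on this segment.* No two lost arms are adjacent, so the limit of $U$ has at most double zeros. By (14), each $u_i(z(n))$ tends to some $u_i^*\in(0,\infty)$. For main arms $u_i^*=1$. By (10),
$$E_n\Delta\log Z_i=\frac{u_i}n\,e^{O(1/\min L)},\qquad E_n(\Delta\log Z_i)^2\le\frac C{n\min L}.\tag{16}$$
The conditional Borel–Cantelli lemma first gives $\min L\ge n^c$, and then $\log Z_i\sim u_i^*\log n$. Since $Z_i\le Cn$, we have $u_i^*\le1$. So $\partial V/\partial x_i$ tends to zero on the main arms and to a nonpositive number on the lost arms. By concavity, $x^*$ is a maximizer.

*The limit is not an endpoint.* Let $d$ be the distance from $x$ to the line containing the segment. Translate $x$ along $e$ to a neighborhood of the symmetric point. Smoothness and (13) then give, for $x$ near $x^*$,
$$|u_i-1|\le Cd,\qquad cd^2\le V(x^*)-V(x)\le\tfrac12\sum(u_i^2-1)(x_i^*-x_i)\le C|f|.$$
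The last inequality uses $|x_i^*-x_i|\le Cz_i$ and $f_i=z_i(u_i-1)$. By (15),
$$\sum(-1)^iu_i=-\tfrac12\sum(-1)^i(u_i-1)^2=O(|f|).$$
Lemma 6 and (16) now show that $\sum(-1)^i\log Z_i$ has a finite limit. This excludes $s=0$ and $s=1$.

*There are no atoms.* Fix a point $z^\circ$ of the open curve of equilibria. There $Df$ is half the Hessian of $V$ in $z$. It has a simple zero eigenvalue, and its other eigenvalues are negative. A smooth normally attracting curve of equilibria has a smooth local stable foliation [14]. Thus near $z^\circ$ there is a $C^2$ function $\Theta$, equal to $s$ on the curve, with $\nabla\Theta\cdot f=0$.

In a small ball $B$ around $z^\circ$, the increments of $\Theta(z(n))$ have size $O(n^{-2/3})$. Their conditional means are $O(n^{-5/3})$, and their conditional variances are comparable to $n^{-5/3}$. Start in $B$ at a large time $n_0$. Let $X$ be $n_0^{1/3}$ times the total change of $\Theta$ up to the exit time, which may be infinite. The Burkholder–Rosenthal inequality gives $EX^4\le C$.

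Suppose the process stays in $B$ and converges to $z^\circ$ with probability $1-\delta\ge1/2$. Summing conditional variances gives $\mathrm{Var}\,X\ge c$. But $X$ takes one fixed value with probability at least $1-\delta$, so Cauchy–Schwarz gives $\mathrm{Var}\,X\le C\sqrt\delta$. Hence $\delta$ is bounded below, uniformly in the starting state and time. By Lévy's zero–one law, convergence to $z^\circ$ has probability zero.

*The support is full.* Every finite sequence of tip hits and misses has positive probability. So for large $n_0$ the process can be within $o(1)$ of $z^\circ$ at time $n_0$. By Doob's inequality, with probability tending to one, $\Theta$ then changes by $o(1)$ and $V$ decreases by at most $o(1)$ up to the exit time from $B$. The point $z^\circ$ is the only nearby maximizer of $V$ with $\Theta=\Theta(z^\circ)$, so on this event there is no exit. Since $B$ can be arbitrarily small, (b) follows. ∎

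## 7. Results and discussion

In the needle limit, the loss of symmetry between five and six directions proposed in [2] is exact. The proposed recovery of $N_{fp}$-fold crystals for $N_{fp}\ge6$ at high noise reduction does not occur in this limit.

Ball [6] estimated the number of stable arms from the competition between alternate fingers. His criterion gives about $4.8$ for $D=1.71$ and $6$ for $D=3/2$. Derrida and Hakim [7] analyzed deterministic needles by conformal mapping. Carleson and Makarov [8] studied the deterministic needle model, its stationary solutions and their stability rigorously. Related needle models appear in [15,16], the latter with a gradient structure. We claim no priority for the conformal description, for the use of a Lyapunov function, or for the linear threshold and its neutral mode.

To our knowledge, the new results are the almost sure classification of the random model, including the random limit at $N=6$, and the sharp bound $\nu\le6$. The inequality behind this bound, Proposition 2(b), holds for arbitrary angles and lengths. It limits the effective number of arms, and does not exclude more than six main arms if some of them are short.

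The following comparison with simulations is heuristic. Near an unstable star, the asymmetry grows like $n^{\Lambda/3-1}$, or $R^{(\Lambda-3)/2}$. For the regular stars this is $R^{3/14}$ at $N=7$ and $R^{1/2}$ at $N=8$. An initial fluctuation of order $M^{-1/2}$ would become visible only at radii of order $M^{7/3}$ and $M$, respectively. The crystals with seven or more arms in the diagram of [2] may therefore be long transients. Whether this is so in the presence of side branches remains open, as do the proposed dimensions $3/2$ and $1.710$ for the branching model.
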